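\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\LL}{\mathfrak{l}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nr}{\operatorname{nr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Li}{\operatorname{Li}}

\begin{document}
\title{\bf From idempotents to the full unit group\\ of an integral group ring}
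\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The generic constructions of units in the integral group ring $\Z G$ of a finite group $G$ are designed to generate a subgroup of finite index in $\U(\Z G)$. We give generators for the group itself. If $G$ has no non-abelian fixed point free quotient, we construct generators for the group of all units of reduced norm one, in time polynomial in $|G|$. The Schur indices are arbitrary, and exceptional $2\times 2$ components are allowed. When the central units are trivial, as for symmetric groups, this yields all of $\U(\Z G)$. If the Schur indices are $1$ and a primitive idempotent is known in each simple component of $\Q G$, we compute generators of $\U(\Z G)$ in expected polynomial time from generators of the groups $\U(\Z C)$, where $C$ runs over the cyclic subgroups of $G$. We supply the required idempotents for nilpotent groups of odd order and for Frobenius groups with kernel of odd order and cyclic complement.
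\end{abstract}

\noindent{\bf MSC2020 :} 16U60, 16S34, 20C05, 20H05, 19B37, 11Y16.

\section{Introduction}

The construction of generators for the unit group $\U(\Z G)$, for $G$ a finite group, is one of the oldest problems on group rings (see \cite{JdR,Jes}). Complete answers are known for small groups, such as $S_3$ \cite{HP}, and for some special families. The general results concern subgroups of finite index. Ritter and Sehgal \cite{RS} obtained such a subgroup from the Bass units and the bicyclic units for nilpotent groups of odd order. Jespers and Leal \cite{JL} extended this to groups with no exceptional component and no non-abelian fixed point free quotient. Other generating sets come from explicit matrix units of $\Q G$: see \cite{JOdR} for nilpotent groups, and the work of Bakshi, Garg and Olteanu \cite{BGO}, continued in \cite{BG}, for generalized strongly monomial groups. None of these constructions accounts for the units outside the subgroup produced. There are algorithms for the whole group, due to Grunewald and Segal \cite{GS}, to Braun, Coulangeon, Nebe and Sch\"onnenbeck \cite{BCNS} and, for abelian $G$, to Faccin, de Graaf and Plesken \cite{FGP}. We know of no polynomial bound on their running time or on the size of their output. As is recalled in \cite{BGO}, the problem is unsolved even for cyclic groups.

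In this article, we show that for a large class of groups the cyclic groups are the only obstacle. The class contains every group for which \cite{BGO} describes a subgroup of finite index. From the same matrix units, and from the unit groups of the cyclic subgroups, we obtain generators of all of $\U(\Z G)$ in expected polynomial time (Theorem~\ref{full}). The units of reduced norm one need less. One non-central idempotent in each non-commutative component gives generators for all of them, in deterministic polynomial time and for any Schur indices (Theorem~\ref{main}). If $G$ has no non-abelian fixed point free quotient, then such idempotents come from cyclic subgroups, and the only input is the multiplication table (Corollary~\ref{fpf}). No unproved hypothesis is used.

In Section 3, we lift elements of reduced norm one from finite quotients of a maximal order. In Section 4, we add to the usual unipotent units one new unit for each component, built from a Steinberg symbol, and prove that the resulting group is a congruence subgroup. Lifts from a single finite quotient of $\Z G$ then generate everything else of norm one. In Section 5, we determine the reduced norms of units and lift them. Sections 6 and 7 treat groups with trivial central units, and nilpotent and Frobenius groups.

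Several ideas come from earlier work. Sharma and Venkataramana \cite{SV} and Lubotzky and Slutsky \cite{LS} bound the number of generators of an arithmetic group by combining a subgroup of finite index with a profinitely dense subgroup. A power argument like that of Lemma~\ref{frattini} is used by Detinko, Flannery and Hulpke \cite{DFH}. For matrix algebras over number fields, lifting in polynomial time appears in the work of Bley, Hofmann and Johnston \cite{BHJ}. The existence of units with prescribed reduced norms is classical (see \cite{MOV}). What is new here, to our knowledge, is a generating set of polynomial size for the whole group, together with its construction. We make no attempt to optimize the degrees of the polynomial bounds.

\section{Preliminaries}

Throughout, $G$ is a finite group of order $n>1$, given by its multiplication table. \emph{Polynomial time} refers to $n$ and to the bit length of any further input. Elements of $\Q G$ are given by their coefficients. We put $[a,b]=aba^{-1}b^{-1}$, and $\widehat H=\frac1{|H|}\sum_{h\in H}h$ for a subgroup $H$. A subscript $p$ denotes $p$-adic completion.

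\begin{notation}\rm
We fix a maximal order $\M$ of $\Q G$ containing $\Z G$, and write $\OO$ for its center. The reduced norm and trace $\nr,\tr:\Q G\to\mathcal Z(\Q G)$ are taken componentwise. For a subring $R$ of $\Q G$ or of one of its components, $\SL_1(R)$ is the group of units of $R$ of reduced norm one.
\end{notation}

We use the following facts (see \cite{Rei}). We have $n\M\subseteq\Z G$. For $p\nmid n$, the ring $\M_p=\Z_pG$ is a product of full matrix rings over commutative rings. An element of an order whose reduced norm lies in $\U(\OO)$ is a unit of that order. For an integer $m\ge 1$, the reduced norm induces a map $\M/m\M\to\OO/m\OO$, and
\begin{equation}\label{nrtr}
\nr(1+my)\equiv 1+m\tr(y)\pmod{m^2\OO}\qquad(y\in\M).
\end{equation}

Let $e$ be a primitive central idempotent, let $B=\Q Ge$, and let $F$ be the center of $B$. An idempotent $\eps\in B$ is \emph{non-trivial} if $\eps\neq0,e$. Its \emph{rank} is $\chi(\eps)$, where $\chi$ is an irreducible character with $\chi(e)\ne0$. If $\eps$ has rank $r$ and $z\in F^\times$, then $e+(z-e)\eps$ has reduced norm $z^r$. We call $B$ an \emph{exceptional matrix algebra} if $B\cong M_2(D)$, where $D$ is $\Q$, an imaginary quadratic field or a definite quaternion algebra over $\Q$.

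The primitive central idempotents can be computed in polynomial time \cite{FR}. So can $\M$ \cite{IR}, because the primes dividing the discriminant of $\Z G$ are known. Let $p$ be a prime bounded by a polynomial in $n$. For a finite $\F_p$-algebra, the radical and a decomposition of the semisimple quotient into matrix algebras can be computed in deterministic polynomial time \cite{Ron}. Idempotents and matrix units lift modulo $p^a$ in time polynomial in $a$. The Sylow $p$-subgroup of $\U(\OO/p^a\OO)$ is filtered by the powers of the radical, so relations and membership in this group are found by linear algebra.

\begin{lemma}\label{integral}
Given an idempotent $\eps'\in B$, one can compute in polynomial time an idempotent $\eps\in\M e$ of the same rank.
\end{lemma}
\begin{proof}
The quotient of $\M e$ by the left ideal $L=\M\cap B\eps'$ is torsion-free. As $\M e$ is hereditary, $L$ is a direct summand. Hence the linear system $x\eps=x$, with $x$ running over a basis of $L$, has a solution $\eps\in L$. Any solution is an idempotent with $B\eps=B\eps'$.
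\end{proof}

We now state three results on arithmetic groups. The first is due to Bass, Vaser\v{s}te\u{\i}n, Liehl and Venkataramana (see \cite[Section 11.2]{JdR} and \cite{Ven}).

\begin{theorem}\label{elem}
Let $B=M_t(D)$ with $t\ge2$ and $D$ a division algebra, and suppose that $B$ is not an exceptional matrix algebra. If $R$ is an order in $D$ and $q\geq1$, then the matrices $1+qdE_{ij}$, with $d\in R$ and $i\neq j$, generate a subgroup of finite index in $\SL_1(M_t(R))$.
\end{theorem}

Let $\GG$ be the algebraic group over $F$ formed by the elements of $B$ of reduced norm one, and let $\A$ be the ring of finite ad\`eles of $F$. Let $\widetilde\GG$ be the completion of $\GG(F)$ in the topology in which the subgroups of finite index in $\SL_1(\M e)$ form a basis of neighborhoods of the identity. The next theorem is the solution of the congruence subgroup problem for $\GG$ \cite{BMS,Ser70,Rag76,Rag86,PR}.

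\begin{theorem}\label{csp}
Let $B$ be as in Theorem~\ref{elem}.
\begin{enumerate}[(i)]
\item There is a central extension of topological groups $1\to \mathcal C\to\widetilde\GG\to\GG(\A)\to1$, where $\mathcal C$ is finite of order dividing the number of roots of unity in $F$.
\item If $S$ consists of the infinite places and one finite place of $F$, then every $S$-arithmetic subgroup of $\GG(F)$ contains an $S$-congruence subgroup.
\end{enumerate}
\end{theorem}

Let $\ell$ be an odd prime, let $N\ge2$, and let $P$ be a topological central extension of $\SL_N(\Q_\ell)$ by a finite group. The maps $t\mapsto1+tE_{1N}$ and $t\mapsto1+tE_{N1}$ lift to homomorphisms $x^+,x^-:\Q_\ell\to P$. These lifts are unique, since $\Q_\ell$ is divisible. For a primitive root $r$ modulo $\ell$, put
\begin{equation}\label{symbolword}
\begin{gathered}
w(t)=x^+(t)\,x^-(-t^{-1})\,x^+(t),\qquad h(t)=w(t)\,w(-1),\\
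c=h(\ell)\,h(r)\,h(\ell r)^{-1}.
\end{gathered}
\end{equation}
The Steinberg symbol $c$ lies in the kernel of the extension. Moore \cite{Moo} proved that such extensions are classified by homomorphisms on the group of roots of unity of $\Q_\ell$, under which norm residue symbols correspond to Steinberg symbols. The norm residue symbol of $\ell$ and $r$ generates that group. Thus:

\begin{theorem}\label{moore}
The extension $P/\langle c\rangle$ of $\SL_N(\Q_\ell)$ splits.
\end{theorem}

\section{Lifting units}

In this section, we make strong approximation effective in a component that contains a non-trivial idempotent.

\begin{notation}\label{letters}\rm
Let $B=\Q Ge$ contain a given non-trivial idempotent $\eps$. By Lemma~\ref{integral}, we assume that $\eps\in\M e$. We put
\[
N^+=\eps\M(e-\eps),\qquad N^-=(e-\eps)\M\eps .
\]
Both lattices have square zero. A \emph{letter} is an element $e+y$, where $y$ lies in $N^+$ or in $N^-$ after an extension of scalars. Letters have reduced norm one.
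\end{notation}

The first lemma rests on the filtration of the norm one group of a local division algebra (see \cite{Rie}).

\begin{lemma}\label{layers}
Let $D$ be a finite dimensional division algebra over $\Q_p$, with maximal order $\Delta$ and maximal ideal $\PP=\pi\Delta$. Let $\Omega\subseteq\Delta$ lift an $\F_p$-basis of $\Delta/\PP$. Let $\delta\in\U(\Delta)$ satisfy $\nr(\delta)\equiv1\pmod{p^a}$, where $a\geq1$.
\begin{enumerate}[(i)]
\item There is $v\in\U(\Delta)$ with $\delta\equiv[\pi,v]\pmod\PP$.
\item If $\delta\equiv1\pmod{\PP^j}$, where $j\ge1$ and $\PP^j\not\subseteq p^a\Delta$, then there are $b\in\Omega\cup\{\pi\}$ and $y\in\PP^j$ with $\delta\equiv[b,1+y]\pmod{\PP^{j+1}}$.
\end{enumerate}
In both cases a solution is found by linear algebra over $\F_p$.
\end{lemma}
\begin{proof}
Let $d$ be the degree of $D$, and let $\mathfrak p$ be the maximal ideal of the center of $\Delta$. There are an unramified maximal subfield $W$ and a generator $\pi_0$ of $\PP$ such that $\pi_0^d$ is central and conjugation by $\pi_0$ generates the Galois group of $W$ over the center. Conjugation by $\pi$ and by $\pi_0$ induce the same automorphism $\sigma$ of $\Delta/\PP$.

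The residue $\bar\delta$ has norm one over the fixed field of $\sigma$. By Hilbert's Theorem 90, the linear equation $\sigma(\bar v)=\bar\delta\bar v$ has a non-zero solution. This proves (i).

For (ii), note that $[b,1+y]\equiv1+byb^{-1}-y\pmod{\PP^{j+1}}$ for $y\in\PP^j$. If $d\nmid j$, choose $b\in\Omega$ with $\sigma^j(\bar b)\ne\bar b$. Conjugation by $b$ multiplies $\PP^j/\PP^{j+1}$ by $\bar b/\sigma^j(\bar b)\neq1$, so $y$ exists. If $d\mid j$, write $\delta\equiv1+\alpha\pi_0^j\pmod{\PP^{j+1}}$ with $\alpha\in W\cap\Delta$. Then
\[
\nr(\delta)\equiv1+\tr(\alpha)\pi_0^j\pmod{\mathfrak p^{j/d+1}},
\]
and $p^a\in\mathfrak p^{j/d+1}$ because $\PP^j\not\subseteq p^a\Delta$. Hence $\bar\alpha$ has trace zero, and $\bar\alpha=\sigma(\bar\beta)-\bar\beta$ for some $\beta\in\Delta$. Units of $\Delta$ act trivially by conjugation on $\PP^j/\PP^{j+1}$, so $b=\pi$ and $y=\beta\pi_0^j$ will do.
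\end{proof}

\begin{theorem}\label{lift}
Let $B$ be as in Notation~\ref{letters}. Given $k\geq1$ and $x\in\M e$ with $\nr(x)\equiv e\pmod{n^k\OO}$, one can compute $s\in\SL_1(\M e)$ with $s\equiv x\pmod{n^k\M}$, in time polynomial in $n$, $k$ and the size of the input.
\end{theorem}
\begin{proof}
{\bf Step 1:} Let $p\mid n$, and let $p^a$ be the $p$-part of $n^k$. We write $x$, modulo $p^a$, as a product of polynomially many letters $e+y$ with $y\in p^{-1}N_p^\pm$.

The ring $\M_pe$ is a product of rings $M_t(\Delta)$, with $\Delta$ as in Lemma~\ref{layers}. It is enough to treat one factor, using letters that are trivial in the others. Both $\eps$ and $e-\eps$ are non-zero in this factor. So we can choose its matrix units with $\eps=E_{11}+\dots+E_{mm}$, where $1\le m<t$. Put $x_{ij}(d)=1+dE_{ij}$. If exactly one of $i,j$ is at most $m$, then $x_{ij}(d)$ is a letter. Otherwise $x_{ij}(d)=[x_{il}(d),x_{lj}(1)]$ is a product of four letters, for a suitable $l$.

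Row reduction over the local ring $\Delta$ writes $x$, modulo $p^a$, as a product of $O(t^2)$ matrices $x_{ij}(d)$ with $d\in\Delta$, followed by $\diag(\delta,1,\dots,1)$. Here $\nr(\delta)\equiv1\pmod{p^a}$. Applying Lemma~\ref{layers} to successive values of $j$, we write $\delta$ modulo $p^a$ as a product of at most $an$ commutators $[b,v]$, with $b\in\Omega\cup\{\pi\}$ and $v\in\U(\Delta)$. For $d\in D^\times$, the matrix $\eta(d)=\diag(d,1,\dots,1,d^{-1})$ is the product of six letters
\[
\eta(d)=x_{1t}(d)\,x_{t1}(-d^{-1})\,x_{1t}(d)\,x_{1t}(-1)\,x_{t1}(1)\,x_{1t}(-1),
\]
and
\[
\diag([b,v],1,\dots,1)=\eta(b)\,\eta(v)\,\eta((vb)^{-1}).
\]
All entries that occur lie in $\pi^{-1}\Delta\subseteq p^{-1}\Delta$. This completes Step 1. The letters can be computed to any polynomial $p$-adic precision, by lifting the matrix units.

\smallskip\noindent{\bf Step 2:} Insert trivial letters, so that the products for the different primes have the same length $L$ and alternate in the same way between $N^+$ and $N^-$. Let $e+y_{p,j}$ be the $j$-th letter at $p$. By the Chinese remainder theorem, choose $y_j\in n^{-1}N^\pm$ of polynomial size with
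\[
y_j\equiv y_{p,j}\pmod{p^Ln^kN_p^\pm}\qquad\text{for all }p\mid n .
\]
Put $s=(e+y_1)\cdots(e+y_L)$. This element has reduced norm one, and it is integral at the primes not dividing $n$. For $p\mid n$, all the factors lie in $p^{-1}\M_p$. Replacing them one at a time by the $p$-adic letters changes the product by elements of $n^k\M_p$. Hence $s\in\M e$ and $s\equiv x\pmod{n^k\M}$.
\end{proof}

\section{Units of reduced norm one}

\begin{notation}\label{gamma}\rm
Let $\E$ be a set of primitive central idempotents of $\Q G$. For each $e\in\E$, let a non-trivial idempotent of $\Q Ge$ be given. We put
\[
f=\sum_{e\in\E}e,\qquad I=\Z G\cap\Q Gf,\qquad \Gamma=\SL_1(\Z G)\cap(1+I),
\]
and $\Gamma(m)=\Gamma\cap(1+mI)$. So $\Gamma$ consists of all units of $\Z G$ of reduced norm one that are trivial in the components outside $\E$. We have $n\M f\subseteq I$. For $e\in\E$, we identify $x\in\SL_1(\Q Ge)$ with $x+1-e$. Then
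\[
\Gamma_e(m)=\SL_1(\M e)\cap(e+m\M e)
\]
is a subgroup of $\Gamma$ whenever $n\mid m$.
\end{notation}

We shall generate $\Gamma$ by a set $\Sigma_e$ for each $e\in\E$ and one further set $\Sigma_0$.

\subsection{Congruence subgroups of the components}

Suppose first that $B=\Q Ge$ is not an exceptional matrix algebra. Let $\ell$ be the least prime with $\ell\equiv1\pmod{2n}$. By Linnik's theorem, $\ell$ is bounded by a polynomial in $n$. Let $\LL$ be a prime of $F$ above $\ell$. Since $F\subseteq\Q(\zeta_n)$, we have $F_\LL=\Q_\ell$, and the factor of $\M_\ell e$ at $\LL$ is $M_N(\Z_\ell)$ with $N\geq2$. Choose its matrix units so that $\eps E_{11}=E_{11}\eps=E_{11}$ and $\eps E_{NN}=E_{NN}\eps=0$. Then $1+tE_{1N}$ and $1+tE_{N1}$ are letters.

As $w(t)^{-1}=w(-t)$, formula \eqref{symbolword} gives a word in $18$ letters
\[
(e+l_1)\cdots(e+l_{18})=e,\qquad l_j\in\ell^{-1}N_\ell^\pm ,
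\]
which are trivial at the other primes above $\ell$. Choose $y_j\in n\ell^{-1}N^\pm$, of polynomial size, with $y_j\equiv l_j\pmod{\ell^{40}N_\ell^\pm}$. We call
\[
\gamma_e=(e+y_1)\cdots(e+y_{18})
\]
the \emph{symbol unit}. It is integral at $\ell$, because it is congruent there to $e$. At every other prime $p$, its factors lie in $e+n\M_pe$. So $\gamma_e\in\Gamma_e(n)$. We define
\[
\Sigma_e=\{\gamma_e\}\cup\{e+ny\mid y\text{ in a fixed $\Z$-basis of }N^+\text{ or of }N^-\}.
\]

\begin{lemma}\label{symbol}
The group $H=\langle\Sigma_e\rangle$ contains $\Gamma_e(n^k)$ for some $k\geq1$.
\end{lemma}
\begin{proof}
{\bf Step 1:} $H$ has finite index in $\SL_1(\M e)$.

Write $B=M_t(D)$, with $\eps$ a sum of diagonal matrix units, and let $R$ be an order in $D$. The group $H$ contains $e+nN^+$ and $e+nN^-$. So, for some $q$, it contains $1+qRE_{ij}$ whenever exactly one of $E_{ii}$, $E_{jj}$ is a summand of $\eps$. Taking commutators, we obtain $1+q^2RE_{ij}$ for all $i\ne j$. Now apply Theorem~\ref{elem}. It follows that the closure $\overline H$ of $H$ in $\widetilde\GG$ is open, and that $H=\GG(F)\cap\overline H$.

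\smallskip\noindent{\bf Step 2:} $\overline H$ contains a Steinberg symbol.

Let $\A_\Q$ be the ring of finite ad\`eles of $\Q$. A subgroup of finite index in a lattice contains a multiple of that lattice. Hence the maps $y\mapsto e+y$ extend to continuous homomorphisms
\[
\iota:N^\pm\otimes\A_\Q\longrightarrow\widetilde\GG ,
\]
and $\overline H$ contains $\iota(nN^\pm\otimes\prod_p\Z_p)$. Let $P$ be the preimage in $\widetilde\GG$ of $\GG(F_\LL)=\SL_N(\Q_\ell)$. By the uniqueness of $x^\pm$, the element $c=\iota(l_1)\cdots\iota(l_{18})\in\mathcal C$ is the Steinberg symbol \eqref{symbolword} of $P$.

Write $y_j=y_j'+y_j''$, where $y_j'$ is the component at $\LL$. Then $y_j''\in nN^\pm\otimes\prod_p\Z_p$, and so $\iota(y''_j)\in\overline H$. Let $y'$ be supported at $\LL$, and $y''$ away from $\LL$. The commutator $[\iota(y'),\iota(y'')]$ lies in the central subgroup $\mathcal C$, so it is a homomorphism in the variable $y'$. That variable ranges over a divisible group and $\mathcal C$ is finite, so the commutator is trivial. Therefore
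\[
\gamma_e=\gamma'\gamma'',\qquad \gamma'=\iota(y_1')\cdots\iota(y_{18}'),\qquad\gamma''=\iota(y_1'')\cdots\iota(y_{18}''),
\]
and $\gamma'\in\overline H$.

Put $d_j=y_j'-l_j$ and $g_j=\iota(l_1)\cdots\iota(l_j)$. Then
\[
\gamma'=\Big(\prod_{j=1}^{18}g_j\,\iota(d_j)\,g_j^{-1}\Big)\,c .
\]
We have $d_j\in\ell^{40}M_N(\Z_\ell)$, while the images of $g_j^{\pm1}$ lie in $\ell^{-18}M_N(\Z_\ell)$. So each $g_j\iota(d_j)g_j^{-1}$ is a pro-$\ell$ element of $P$ lying over the principal congruence subgroup of level $\ell$. By Theorem~\ref{csp}(i), $|\mathcal C|$ divides $2n$ and is prime to $\ell$. The preimage of that congruence subgroup is therefore the direct product of $\mathcal C$ and a pro-$\ell$ group. Thus $c$ is the $\ell'$-part of $\gamma'$. Since $\overline H$ is closed, $c\in\overline H$.

\smallskip\noindent{\bf Step 3:} $\mathcal C=\langle c\rangle$.

By Theorem~\ref{moore}, $P/\langle c\rangle=\mathcal C'\times Q$, where $\mathcal C'=\mathcal C/\langle c\rangle$ and $Q\cong\SL_N(\Q_\ell)$. The group $Q$ is closed. It is the commutator subgroup of $P/\langle c\rangle$, so it is normal in $\widetilde\GG/\langle c\rangle$. Let $G^*$ be the quotient of $\widetilde\GG/\langle c\rangle$ by $Q$. It is a central extension of $\GG(\A^\LL)$ by $\mathcal C'$, where $\A^\LL$ denotes the finite ad\`eles without the component at $\LL$, and it contains $\GG(F)$ as a dense subgroup.

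Choose a compact open subgroup $V$ of $G^*$ with $V\cap\mathcal C'=1$. Let $S$ consist of $\LL$ and the infinite places. Compact open subgroups of $G^*$ are commensurable, so $V\cap\GG(F)$ is $S$-arithmetic. By Theorem~\ref{csp}(ii), it contains $V'\cap\GG(F)$, where $V'$ is the preimage of some compact open subgroup of $\GG(\A^\LL)$. Taking closures gives $V'\subseteq V$. As $\mathcal C'\subseteq V'$, we get $\mathcal C'=1$.

\smallskip\noindent{\bf Step 4:} By Steps 2 and 3, $\overline H$ is the full preimage of a compact open subgroup $K$ of $\GG(\A)$, and $H=\GG(F)\cap K$. For $p\nmid n$, the group $K$ contains $e+N_p^\pm$. These letters generate $\SL_1(\M_pe)$, by row reduction over commutative local rings. Being open and closed, $K$ contains the product of all these groups with a congruence subgroup of level $n^k$ at the primes dividing $n$, for some $k$. Hence $\Gamma_e(n^k)\subseteq H$.
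\end{proof}

\begin{remark}\rm
The symbol unit cannot be omitted. Let $G$ be non-abelian of order $27$, and let $\M e\cong M_3(\Z[\zeta_3])$. By \cite{BMS}, the cubic power residue symbol defines a character of $\Gamma_e(27)$ that is trivial on $e+27N^\pm$ and non-trivial on every congruence subgroup of $\Gamma_e(27)$.
\end{remark}

For the exceptional matrix algebras we use a finite table.

\begin{lemma}\label{exceptional}
If $B=\Q Ge$ is an exceptional matrix algebra, then one can compute in polynomial time a set $\Sigma_e\subseteq\Gamma$ such that $\langle\Sigma_e\rangle$ contains $\Gamma_e(n^2)$.
\end{lemma}
\begin{proof}
The group $Ge$ acts faithfully on the rational vector space $B$, whose dimension is at most $16$. So its order is bounded, and there are finitely many possibilities for the pair $(Ge,\Z Ge)$, up to isomorphism. The arithmetic group $\SL_1(\Z Ge)$ is finitely generated. We fix generators for each possibility, once and for all, for instance by \cite{GS}.

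The kernel of reduction modulo $n\Z Ge$ has index at most $n^{16}$ in $\SL_1(\Z Ge)$. Let $\Sigma_e$ be the set of its Schreier generators, for a transversal consisting of shortest words. There are polynomially many of them, and they have polynomial length. This kernel lies in $\Gamma$ since $n\Z Ge\subseteq I$. It contains $\Gamma_e(n^2)$ since $n^2\M e\subseteq n\Z Ge$.
\end{proof}

\subsection{One finite quotient}

\begin{lemma}\label{finite}
One can compute in polynomial time a set $\Sigma_0\subseteq\Gamma$, with at most $5n\log_2n$ elements, such that $\langle\Sigma_0\rangle\,\Gamma(n^3)=\Gamma$.
\end{lemma}
\begin{proof}
Let $\mathcal K$ be the group of units $x$ of $\Z G/n^4\Z G$ that lie in the image of $1+I$ and satisfy $\nr(x)\equiv1\pmod{n^4}$. Reduction maps $\Gamma$ into $\mathcal K$. Conversely, let $x\in1+I$ represent an element of $\mathcal K$. Apply Theorem~\ref{lift} to $xe$ for each $e\in\E$. This gives $s$ of reduced norm one with $s-x\in n^4\M f\subseteq n^3I$, so that $s\in\Gamma$. It is therefore enough to compute generators of $\mathcal K$ and to let $\Sigma_0$ consist of their lifts.

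The group $\mathcal K$ is a direct product of groups $\mathcal K_p$, for $p\mid n$. Let $p^a$ be the $p$-part of $n^4$. Let $J$ be the radical of $R=\Z G/p^a\Z G$, and let $\bar I$ be the image of $I$ in $R$. The image of $\bar I$ in $R/J$ is the product of some of the simple factors $M_d(\F_q)$.

\smallskip\noindent{\bf Step 1:} The image of $\mathcal K_p$ in $R/J$ is the product of the corresponding groups $\SL_d(\F_q)$.

Let $x\in\mathcal K_p$. Its determinant on the reduction modulo $p$ of any ordinary irreducible representation is $1$. The decomposition map is surjective \cite[Section 16.1]{Ser77}, so the determinant of $x$ on every simple $\overline{\F}_pG$-module is $1$. This gives one inclusion. For the other, lift the diagonal matrix units of $M_d(\F_q)$ to orthogonal idempotents $\eps_i\in\Z_pG$, and lift $\lambda E_{ij}$ to $y\in I$, where $i\ne j$. Then $1+\eps_iy\eps_j$ is unipotent, so it defines an element of $\mathcal K_p$. We let $\lambda$ run over an $\F_p$-basis of $\F_q$. This gives at most $n$ elements, whose images generate the stated product.

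\smallskip\noindent{\bf Step 2:} It remains to generate the kernel of $\nr$ on the $p$-group $1+(\bar I\cap J)$.

Bases of the spaces $(\bar I\cap J^k)/(\bar I\cap J^{k+1})$ give elements $x_1,\dots,x_r$ such that the groups $P_j=\langle x_j,\dots,x_r\rangle$ form a subnormal series of $1+(\bar I\cap J)$ with factors of order $p$. For each $j$, decide by linear algebra whether
\[
\nr(x_j)=\prod_{i>j}\nr(x_i)^{a_i}\quad\text{in }\OO/p^a\OO
\]
for some integers $a_i$. If so, keep the element $x_j\prod_{i>j}x_i^{-a_i}$, which lies in the kernel and generates $P_j/P_{j+1}$. If not, then the kernel meets $P_j$ inside $P_{j+1}$. By induction, the elements kept generate the kernel.

Summed over the primes $p$, Step 1 gives at most $n\log_2n$ generators. Step 2 gives at most $\log_2|\Z G/n^4\Z G|=4n\log_2n$.
\end{proof}

\begin{lemma}\label{frattini}
If $H\le\Gamma$ and $H\Gamma(n^3)=\Gamma$, then $H\Gamma(n^k)=\Gamma$ for every $k\ge3$.
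\end{lemma}
\begin{proof}
We show by induction that $\Gamma(n^j)\subseteq H\Gamma(n^{j+1})$ for all $j\ge2$. The case $j=2$ holds by hypothesis. Assume the assertion for $j$, and let $\gamma=1+n^{j+1}y\in\Gamma(n^{j+1})$, with $y\in I$. By \eqref{nrtr}, $\tr(y)\equiv0\pmod{n^{j+1}}$. By \eqref{nrtr} again, $\nr(1+n^jy)\equiv1\pmod{n^{2j}}$. Theorem~\ref{lift} gives $\gamma'$ of reduced norm one with
\[
\gamma'-(1+n^jy)\in n^{2j}\M f\subseteq n^{j+1}I .
\]
Thus $\gamma'\in\Gamma(n^j)$. By the induction hypothesis, there is $h\in H$ with $h\equiv1+n^jy\pmod{n^{j+1}I}$. As $2j\ge j+2$, the binomial theorem gives $h^n\equiv\gamma\pmod{n^{j+2}I}$. So $\gamma\in H\Gamma(n^{j+2})$.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{main}
Let $G$ be a finite group of order $n>1$, and let $\E$ and $\Gamma$ be as in Notation~\ref{gamma}. Then $\Gamma$ is generated by
\[
\Sigma=\Sigma_0\cup\bigcup_{e\in\E}\Sigma_e ,
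\]
and $\Sigma$ can be computed in deterministic polynomial time. If no $\Q Ge$ with $e\in\E$ is an exceptional matrix algebra, then $|\Sigma|\le6n\log_2n$.
\end{theorem}
\begin{proof}
Let $H=\langle\Sigma\rangle\leq\Gamma$. By Lemmas~\ref{symbol} and \ref{exceptional}, there is $k\geq3$ such that $H$ contains $\Gamma_e(n^k)$ for all $e\in\E$. The product of these groups contains $\Gamma(n^k)$. By Lemmas~\ref{finite} and \ref{frattini}, $H=H\Gamma(n^k)=\Gamma$. Note that the construction of $\Sigma$ does not require the value of $k$.

For the last assertion, the ranks of $N^+$ and $N^-$ add up to at most half of $\dim_\Q\Q Ge$. Hence $|\Sigma_e|\le\dim_\Q\Q Ge$, and these dimensions add up to at most $n$.
\end{proof}

A finite group is \emph{fixed point free} if it has a complex representation in which no non-identity element fixes a non-zero vector. If $Ge$ is not fixed point free, then $\widehat{\langle g\rangle}e$ is a non-trivial idempotent for some $g\in G$. So Theorem~\ref{main} applies to every finite group, with no further input, when $\E$ is the set of these $e$. In the commutative components, a unit of reduced norm one is trivial. This proves the following.

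\begin{corollary}\label{fpf}
If $G$ has no non-abelian fixed point free quotient, then a generating set of $\SL_1(\Z G)$ can be computed from the multiplication table of $G$ in deterministic polynomial time.
\end{corollary}

\section{The full unit group}

We now determine the group $W=\nr(\U(\Z G))$ and lift its generators.

\begin{notation}\rm
We write $W_0$ for the group generated by the reduced norms of the units of the rings $\Z C$, where $C$ runs over the cyclic subgroups of $G$. We put
\[
W_1=\{z\in\U(\OO)\mid z^n\in W_0\}.
\]
\end{notation}

The next lemma is a form of Lam's induction theorem \cite{Lam}.

\begin{lemma}\label{artin}
$W_0\subseteq W\subseteq W_1$.
\end{lemma}
\begin{proof}
Let $u\in\U(\Z G)$. For a character $\theta$, let $\det_\theta(u)$ be the determinant of $u$ in a representation affording $\theta$. For a cyclic subgroup $C$, let $u_C\in\U(\Z C)$ be the determinant of left multiplication by $u$ on the free right $\Z C$-module $\Z G$. Then $\lambda(u_C)=\det_{\lambda^G}(u)$ for each linear character $\lambda$ of $C$. Hence $\det_\chi(u_C)=\det_{(\chi_C)^G}(u)$ for each character $\chi$ of $G$.

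By Artin's theorem, $n\,1_G=\sum_Ca_C(1_C)^G$ with $a_C\in\Z$. So $n\chi=\sum_Ca_C(\chi_C)^G$ for all $\chi$, and $\nr(u)^n=\prod_C\nr(u_C)^{a_C}\in W_0$.
\end{proof}

We compute $W_1$ with power residue characters, in the manner of the number field sieve (see \cite{BLP}, and also \cite{HJ} for the saturation of unit groups).

\begin{lemma}\label{roots}
Given generators $w_1,\dots,w_r$ of $W_0$, one can compute generators $z$ of $W_1$ in expected polynomial time, together with an expression of each $z^n$ as a word in the $w_j$.
\end{lemma}
\begin{proof}
Let $K=\Q(\zeta_n)$. Embed the centers $F_1,\dots,F_m$ of the simple components in $K$, so that $\OO\subseteq K^m$. For $a\in\Z^r$, put $w^a=\prod_jw_j^{a_j}$. Let $R\le(\Z/n\Z)^r$ be the group of those $a$ for which $w^a$ is an $n$-th power in $K^m$.

\smallskip\noindent{\bf Step 1:} Let $v$ be a unit of $\Z[\zeta_n]$ that is not an $n$-th power. We find, in expected polynomial time, a prime $\mathfrak q\nmid n$ of $K$ of degree one modulo which $v$ is not an $n$-th power.

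We need a prime of degree one that does not split completely in $L=K(\sqrt[n]{v})$. The different of $L/K$ divides $n$. So, for $E=K$ and $E=L$, the degree $n_E$ and the logarithm of the absolute discriminant $d_E$ are bounded by a polynomial in $n$. By \cite[Theorem 1.3]{LO}, the number $\pi_E(x)$ of prime ideals of norm at most $x$ satisfies
\[
|\pi_E(x)-\Li(x)|\le\Li(x^\beta)+c_1x\exp\big(-c_2\sqrt{(\log x)/n_E}\big)
\]
for $\log x\ge10n_E(\log d_E)^2$. Here $c_1,c_2>0$ are absolute constants, and $\beta<1$ is the possible exceptional zero of $\zeta_E$. The field $E$ is reached from $\Q$ by a tower of normal extensions. By Stark \cite{Sta}, either $1-\beta\geq1/(16\log d_E)$, or $\beta$ is a zero of the zeta function of a quadratic subfield. Such a subfield is unramified outside $n$, so its absolute discriminant is at most $4n$, and then $1-\beta\geq c_3/\sqrt n$ with $c_3>0$ absolute.

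Hence there is $x$, with $\log x$ bounded by a polynomial in $n$, such that $\pi_K(x)$ and $\pi_L(x)$ both lie between $0.9\Li(x)$ and $1.1\Li(x)$. At most $0.55\Li(x)$ primes of $K$ of norm at most $x$ split completely in $L$. At most $n(\sqrt x+n)$ have higher degree or divide $n$. Taking $x$ large enough, at least $0.3\Li(x)$ suitable primes remain. So a random integer up to $x$ is a prime lying below a suitable $\mathfrak q$ with probability at least a constant times $1/(n\log x)$. Each trial can be checked in expected polynomial time.

\smallskip\noindent{\bf Step 2:} We compute $R$. Start with $R'=(\Z/n\Z)^r$. For each generator $a$ of $R'$, with entries in $[0,n)$, test whether each coordinate $v$ of $w^a$ is an $n$-th power, by factoring $X^n-v$ over $K$ \cite{Len}. If all the tests succeed, then $R'=R$. Otherwise, Step 1 gives an $n$-th power residue character of one coordinate that is trivial on $R$ but not on $R'$. Replace $R'$ by its kernel in $R'$ and repeat. There are at most $r\log_2n$ repetitions.

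\smallskip\noindent{\bf Step 3:} The group $Z=\{z\in K^m\mid z^n\in W_0\}$ is generated by $W_0$, the $n$-th roots of unity in $K^m$, and one $n$-th root of $w^a$ for each generator $a$ of $R$. The group $W_1$ is the kernel of the homomorphism
\[
Z\ni(z_i)_i\longmapsto(\sigma(z_i)/z_i)_{i,\sigma}\qquad(\sigma\in\operatorname{Gal}(K/F_i)),
\]
whose values are $n$-th roots of unity. This kernel is found by linear algebra modulo $n$. As $Z/W_0$ has exponent dividing $n$, we may use exponents in $[0,n)$, so the generators have polynomial size.
\end{proof}

We say that $\Q G$ is \emph{explicitly split} if, in each simple component, we are given a list of idempotents whose ranks have greatest common divisor $1$. Such lists exist exactly when all Schur indices are $1$. In that case one primitive idempotent in each component is enough, and hence so is a complete set of matrix units. In a non-commutative component, such a list contains a non-trivial idempotent.

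\begin{lemma}\label{global}
Suppose that $\Q G$ is explicitly split. Given $z\in\U(\OO)$ and $x\in\Z G$ with $\nr(x)\equiv z\pmod{n\OO}$, one can compute in polynomial time a unit $u\in\U(\Z G)$ with $\nr(u)=z$.
\end{lemma}
\begin{proof}
Let $\eps_1,\eps_2,\dots$ be the given idempotents in $\Q Ge$, with ranks $r_1,r_2,\dots$. By Lemma~\ref{integral}, we assume that they lie in $\M e$. Choose polynomially bounded integers $a_j$ with $\sum_ja_jr_j=1$. Then
\[
y_e=\prod_j\big(e+(ze-e)\eps_j\big)^{a_j}
\]
is a unit of $\M e$ of reduced norm $ze$. Put $y=\sum_ey_e\in\U(\M)$, so that $\nr(xy^{-1})\equiv1\pmod n$. We find $s\in\SL_1(\M)$ with $s\equiv xy^{-1}\pmod{n\M}$, using Theorem~\ref{lift} in the non-commutative components and taking $se=e$ in the others. Then $u=sy$ has reduced norm $z$, and $u-x\in n\M\subseteq\Z G$. So $u$ lies in $\Z G$ and is a unit there.
\end{proof}

The second main result describes the whole unit group.

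\begin{theorem}\label{full}
Let $G$ be a finite group of order $n>1$ such that no simple component of $\Q G$ is a non-commutative division algebra.
\begin{enumerate}[(i)]
\item Let $\E$ correspond to the non-commutative components, and let $\Sigma$ be as in Theorem~\ref{main}. Then $\Sigma$ and the groups $\U(\Z C)$, for $C\leq G$ cyclic, generate a normal subgroup of $\U(\Z G)$ whose quotient is abelian of exponent dividing $n$.
\item If no component is an exceptional matrix algebra, then $\U(\Z G)$ is generated by at most $7n\log_2n$ elements.
\item Suppose that $\Q G$ is explicitly split, and that generators of $\U(\Z C)$ are given for the cyclic subgroups $C$ of $G$. Then a generating set of $\U(\Z G)$ can be computed in expected polynomial time. The output is always correct.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{main}, $\Sigma$ generates $\SL_1(\Z G)$, which is the kernel of $\nr:\U(\Z G)\to W$. So (i) follows from Lemma~\ref{artin}. By Dirichlet's theorem, every subgroup of $\U(\OO)$ is generated by at most $\dim_\Q\mathcal Z(\Q G)\le n$ elements. This gives (ii).

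For (iii), we must find units whose reduced norms generate $W$. Put
\[
X=\U(\OO/n\OO),\qquad Y=\nr(\U(\Z G/n\Z G))\le X .
\]
By Lemmas~\ref{artin} and \ref{global}, $W$ consists of the elements of $W_1$ whose residues lie in $Y$. We compute $W_1$ by Lemma~\ref{roots}. The point is to test the condition on residues without computing discrete logarithms in groups of large prime order.

\smallskip\noindent{\bf Step 1:} Write $|X|=m_1m_2$, where every prime factor of $m_1$ divides $n$ and $m_2$ is prime to $n$. These numbers are found from the sizes of the residue fields of $\OO/n\OO$. Let $X=X_1\times X_2$ and $Y=Y_1\times Y_2$ be the corresponding decompositions. Both projections are given by raising to known powers. All prime factors of $|X_1|$ are at most $n$, so relations and membership in $X_1$ can be computed in expected polynomial time by the Pohlig--Hellman method.

\smallskip\noindent{\bf Step 2:} We generate $Y_1$. Let $J$ be the radical of $\Z G/n\Z G$, and take generators of $1+J$ as in the proof of Lemma~\ref{finite}. For each simple factor $M_d(\F_q)$ of the quotient by $J$, choose $\lambda$ generating $\F_q^\times$ modulo $n$-th powers. A random $\lambda$ has this property with probability at least $1/n$, and the property can be tested. Add a unit that lifts $\diag(\lambda,1,\dots,1)$ in this factor and $1$ in the others. Elementary matrices have unipotent lifts, of reduced norm one. So the reduced norms of the chosen units generate $Y/Y^n$, and their projections generate $Y_1$. In particular, we can compute a preimage under $\nr$ of any element of $Y_1$.

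\smallskip\noindent{\bf Step 3:} Let $z\in W_1$, and let $z^n=\nr(u_0)$, where $u_0$ is a known word in the given units. Choose $k$ with $k\equiv0\pmod{m_1}$ and $kn\equiv1\pmod{m_2}$. Then $\nr(u_0^k)$, computed modulo $n$, is the projection of $z$ to $X_2$. So this projection always lies in $Y_2$, and we know a preimage of it. Consequently
\[
W=\ker(W_1\longrightarrow X_1/Y_1).
\]
We compute generators $z$ of this kernel modulo $W_0$, as words in the generators of $W_1$ with exponents in $[0,n)$. For each of them, the two preimages together give $x\in\Z G$ with $\nr(x)\equiv z\pmod n$. Lemma~\ref{global} turns $x$ into a unit of reduced norm $z$. These units, the given units of the rings $\Z C$, and $\Sigma$ generate $\U(\Z G)$.
\end{proof}

\section{Example 1: Groups with trivial central units}

The central units of $\Z G$ are trivial exactly when every character field of $G$ is $\Q$ or imaginary quadratic, that is, when $\U(\OO)$ is finite (see \cite{JdR}). For such groups we need neither matrix units nor units of cyclic subgroups.

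\begin{theorem}\label{cut}
Suppose that the central units of $\Z G$ are trivial and that $G$ has no non-abelian fixed point free quotient. Then $\U(\Z G)$ is generated by $-1$, $G$ and the set $\Sigma$ of Theorem~\ref{main}, where $\E$ corresponds to the non-commutative components. In particular, a generating set of $\U(\Z G)$ can be computed from the multiplication table in deterministic polynomial time.
\end{theorem}
\begin{proof}
The kernel $SK_1(\Z G)$ of the reduced norm on $K_1(\Z G)$ is finite, and the image lies in the finite group $\U(\OO)$. So $K_1(\Z G)$ is finite. By a theorem of Wall \cite[Theorem 7.4]{Oli}, its torsion subgroup is generated by $SK_1(\Z G)$ and the image of $\pm G$. Hence $W=\nr(\pm G)$, and Corollary~\ref{fpf} applies.
\end{proof}

A fixed point free group has at most one involution. So a group generated by involutions has no fixed point free quotient of order greater than $2$. Corollary~\ref{fpf} therefore applies to all finite Coxeter groups and all non-abelian finite simple groups. Weyl groups have rational characters, so Theorem~\ref{cut} applies to them as well. In particular, generators of $\U(\Z S_m)$ can be computed in time polynomial in $m!$.

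\section{Example 2: Nilpotent groups and Frobenius groups}

The following groups include the Frobenius groups considered in \cite[Section 6]{BGO}. For nilpotent groups, primitive idempotents were described in \cite{JOdR}. We use Roquette's reduction \cite{Roq} to find them in polynomial time.

\begin{theorem}\label{frob}
Let $G$ be a nilpotent group of odd order, or a Frobenius group with kernel of odd order and cyclic complement. Then generators of $\U(\Z G)$ can be computed in expected polynomial time from the multiplication table and from generators of the groups $\U(\Z C)$, for $C\le G$ cyclic.
\end{theorem}
\begin{proof}
By Theorem~\ref{full}(iii), it is enough to make $\Q G$ explicitly split in polynomial time.

Let $G$ be nilpotent of odd order, and let $B=\Q Ge$. We find an idempotent of rank one in $B$. We may assume that $G\cong Ge$, so that the center of $G$ is cyclic. If $G$ is cyclic, we take $e$. Otherwise $G$ has a normal subgroup $E\cong C_p\times C_p$, which we find by a search. Its centralizer $H$ has index $p$. The $p$ non-central subgroups $Y$ of $E$ of order $p$ are conjugate in $G$, and the idempotents $\widehat Ye$ are orthogonal with sum $e$. Fix one such $Y$. As $\widehat Yg\widehat Ye=0$ for $g\notin H$, the corner $\widehat YB\widehat Y$ equals $\Q H\widehat Ye$. This is a simple component of $\Q H$, and we repeat the procedure in it. After at most $\log_2n$ steps we reach an idempotent $\eps$ with $\eps B\eps$ commutative. Such an idempotent has rank one.

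Now let $G=N\rtimes K$ be a Frobenius group as in the statement. The kernel $N$ is nilpotent. A non-linear irreducible character of $G$ has the form $\chi=\psi^G$, with $\psi$ an irreducible character of $N$. Let $e$ correspond to $\chi$. By the first part, we can find an idempotent $\eps$ of rank one in the component of $\Q N$ belonging to $\psi$. The rank of $\eps e$ is $\sum_{k\in K}\psi^k(\eps)$. This is the order of the subgroup of those $k\in K$ for which $\psi^k$ is Galois conjugate to $\psi$, so it divides $|K|$. As $\chi$ vanishes on $K\setminus\{1\}$, the idempotent $\widehat Ke$ has rank $\psi(1)$, which divides $|N|$. The two ranks are coprime.
\end{proof}

\begin{remark}\rm
If the exponent of $G$ is bounded, then only finitely many rings $\Z C$ occur, and generators of their unit groups can be fixed in advance. For example, for a fixed odd prime $p$, generators of $\U(\Z G)$ can be computed in expected polynomial time for all groups $G$ of exponent $p$, with no input other than $G$.
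\end{remark}

\section{Conclusion}

For groups with no non-abelian fixed point free quotient, we have obtained generators for all units of reduced norm one, in polynomial time. When the Schur indices are $1$, we have shown that primitive idempotents and the units of the cyclic subgroups yield the whole of $\U(\Z G)$ in expected polynomial time. Thus the matrix units that have so far been used to reach a subgroup of finite index also give the units outside it.

Three problems are not solved here. The first is the cyclic case itself, a question on the units of cyclotomic fields for which we know no classical polynomial time algorithm. The second arises for Schur indices greater than $1$ when there are non-trivial central units. Then Theorem~\ref{full}(i) leaves an abelian quotient of exponent dividing $|G|$, and our method would need solutions of reduced norm equations to lift it. The third concerns components that are non-commutative division algebras. These contain no unipotent elements other than the identity, and outside the totally definite quaternion case their congruence subgroup problem is not available to us.

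\end{document}
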